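\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{example}[lemma]{Example}
\newtheorem*{conventions*}{Conventions}

\def\M{\mathcal M}
\def\C{\mathcal C}
\def\B{\mathcal B}
\def\O{\mathcal O}
\def\Z{\mathbb Z}
\def\F{\mathbb F_p}
\def\DR{\mathsf{DR}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\pr}{pr}

\title[Torsion in the tautological ring of $\M_g$]{Torsion in the tautological ring \\ of the moduli stack of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With rational coefficients, the tautological ring of $\M_g$ vanishes above degree $g-2$, by a theorem of Looijenga. For every odd prime $p\geq g$, we prove that this vanishing holds with $\Z_{(p)}$-coefficients if and only if no curve of genus $g$ has an automorphism of order $p$. This determines the prime factors $p\geq g$ of the order of the $g$-th power of the Euler class of the pointed mapping class group.
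\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $g\geq 2$ and consider the moduli stack $\M_g$ of smooth curves, with its universal curve $\pi\colon \C_g=\M_{g,1}\to\M_g$. Put $\psi=c_1(\omega_\pi)$ and $\kappa_i=\pi_*\psi^{i+1}$. Inside the Chow rings with \emph{integer} coefficients, the $\kappa_i$ generate a subring $R^\bullet(\M_g)$, and together with $\psi$ they generate a subring $R^\bullet(\C_g)$. Looijenga's vanishing theorem \cite{Lo} says that the groups
\begin{equation}\label{groups}
R^k(\M_g)\quad (k\geq g-1),\qquad R^k(\C_g)\quad (k\geq g)
\end{equation}
are finite. They are not all zero, because they detect automorphisms of curves. One would like to know whether their orders involve any prime that is not the order of an automorphism.

We answer this question for odd primes $p\geq g$. A subscript $(p)$ denotes localisation at $p$.

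\begin{thm}\label{MainThm}
For an odd prime $p\geq g$, the following are equivalent:
\begin{enumerate}
\item $R^k(\C_g)_{(p)}=0$ for all $k\geq g$;
\item $R^k(\M_g)_{(p)}=0$ for all $k\geq g-1$;
\item the class $\psi^g$ vanishes in $H^{2g}(\C_g;\Z_{(p)})$;
\item no smooth curve of genus $g$ has an automorphism of order $p$, that is, $p\notin\{g,\,g+1,\,2g+1\}$.
\end{enumerate}
\end{thm}

In particular, a prime dividing the order of one of the groups \eqref{groups} is at most $g+1$ or equals $2g+1$. This is the same as the classical bound on the prime order of an automorphism. We do not settle the question for primes below $g$.

The proofs of Looijenga's theorem in \cite{Lo,Io,GV,BSZ,CGJZ} use rational coefficients. Integral results are known for the top Hodge class $\lambda_g$, whose order is studied by Ekedahl--van der Geer \cite{EvdG} and in \cite{Top}. The work closest to ours is that of Jekel and Jim\'enez Rolland \cite{JJ1,JJ2} on the order of $\psi^g$, which we discuss below.

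The proof of Theorem~\ref{MainThm} occupies Section~\ref{sec:proof}. As in \cite{Lo,Io,BSZ}, it is an induction on the number of zeros and poles of a rational function. Two difficulties appear modulo $p$. First, the step with $n$ points divides by $2g-2+n$, which may vanish. Second, the double ramification cycle has degree $2g$ in the ramification orders, so for $p<2g+1$ its relations only give identities of functions on $\F$-vector spaces, and we cannot compare coefficients. The range $g+1<p<2g+1$, where both difficulties occur, is the heart of the paper. At a step where the induction fails, we compare with the localisation formula of a fictitious action of $\Z/p$, and we show that the outcome is incompatible with the degree bound $2g$.

The same argument controls the last nonzero degree.

\begin{thm}\label{SocleThm}
Let $p\geq g+3$ be a prime other than $2g+1$. Then $R^{g-1}(\C_g)_{(p)}$ and $R^{g-2}(\M_g)_{(p)}$ are free $\Z_{(p)}$-modules of rank one, generated by $\psi^{g-1}$ and by $\kappa_{g-2}$ respectively.
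\end{thm}

One reason to work integrally comes from topology. The mapping class group $\Gamma_g^1$ of a surface with one marked point acts on the circle, and the Euler class $\mathrm E$ of this action is $\pm\psi$. All powers of $\mathrm E$ are nonzero \cite{JJ1}, and $\mathrm E^g$ is the first one of finite order. Theorem~A of \cite{JJ2} asserts that this order is a multiple of $4g(2g+1)(2g-1)$, where the last factor does not come from periodic mapping classes. Theorem~\ref{MainThm} shows that the factor $2g-1$ is incorrect whenever $2g-1\geq5$ is prime. Details, including a short direct check of this point, are in Section~\ref{sec:appl}.

\begin{conventions*}
The ground field is $\mathbb C$. Chow groups $\CH^\bullet$ of quotient stacks have integer coefficients and are those of Edidin--Graham \cite{EG}. The cohomology of a stack is its orbifold cohomology, so that $H^\bullet(\C_g;\Z)=H^\bullet(\Gamma^1_g;\Z)$.
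\end{conventions*}

\section{Double ramification relations}\label{sec:prelim}

\subsection{Powers of the universal curve}

For a finite set $P$, let $\C^P$ be the fibre power of $\C_g$ over $\M_g$ indexed by $P$. It carries the cotangent classes $K_i$ and the diagonals $\Delta_{ij}$. Its universal curve, again denoted by $\pi$, has sections $\sigma_i$ for $i\in P$.

\begin{notation}
We write $P/ij$ for the set obtained by identifying $i$ and $j$. The diagonal $\Delta_{ij}$ is $\C^{P/ij}$, and the class $\Delta_{ij}$ restricts on it to $-K_i$. More generally, $P/\B$ is the set of blocks of a partition $\B$. A vector $b=(b_i)_{i\in P}$ with sum zero induces one on $P/\B$, with entries $b_B=\sum_{i\in B}b_i$. Objects attached to $P/\B$ are always evaluated at this induced vector. We put
\[
r(n)=2g-2+n,\qquad \zeta_i=b_iK_i-\sum_{j\neq i}b_j\Delta_{ij},\qquad b^{\B}=\prod_{B\in\B}b_B^{|B|-1}.
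\]
The restriction of $\zeta_i$ to a diagonal is the corresponding class of the quotient set.
\end{notation}

If $x\in P$, we denote by $\pr\colon\C^P\to\C_g$ the projection to the factor $x$. A monomial in the $K_i$ and $\Delta_{ij}$ is, up to sign, a monomial in the $K_i$ supported on a diagonal $\C^{P/\B}$. Its pushforward under $\pr$ therefore lies in $R^\bullet(\C_g)$.

\subsection{The double ramification cycle}

For $b\in\Z^P$ with sum zero, set
\[
L_b=\O\Big(\sum_i b_i\sigma_i\Big),\qquad \DR_P(b)=c_g(-R^\bullet\pi_*L_b)\in\CH^g(\C^P).
\]
This is the description of the double ramification cycle used in \cite{HKP,PRZ}. The class restricts to $\DR_{P/ij}$ on $\Delta_{ij}$, and it is pulled back from $\C^{P\setminus z}$ if $b_z=0$.

Let $P=\{x,1,\dots,g\}$. Then
\begin{equation}\label{fibredegree}
\pr_*\DR_P(-gt,t,\dots,t)=g!\,t^{2g}\in\CH^0(\C_g).
\end{equation}
Indeed, $-R^\bullet\pi_*L_b$ has rank $g-1$, so its $g$-th Chern class is unchanged by twisting with a line bundle from the base. On a fibre $C^g$ of $\pr$ it is therefore the pullback of the point class $\theta^g/g!$ of the Jacobian \cite[Chapter~VII]{ACGH} under $(y_i)\mapsto t\sum(y_i-x)$. This map has degree $g!\,t^{2g}$.

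The following relations are an integral form of those used in \cite{Lo,Io,BSSZ}.

\begin{lemma}\label{lem:rel}
For all $i,i'\in P$, the class $\DR_P(b)$ is annihilated by
\[
\zeta_i-\zeta_{i'}\qquad\text{and by}\qquad r(|P|)\,\zeta_i+\sum_{\{j,l\}\subset P}(b_j+b_l)\Delta_{jl}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Z\subset\C^P$ be the reduced closed substack over which $L_b$ is trivial on fibres. Outside $\mathcal Z$, the class $-R^\bullet\pi_*L_b$ is that of a vector bundle of rank $g-1$. By excision, $\DR_P(b)$ is the pushforward of a class $\xi$ on $\mathcal Z$.

Over $\mathcal Z$ we have $L_b\cong\pi^*\mathcal N$ for a line bundle $\mathcal N$. Since $c_1(\sigma_i^*L_b)=-\zeta_i$, we get $\zeta_i\cap\xi=-c_1(\mathcal N)\cap\xi$ for every $i$, which gives the first relation. Computing $\pi_*(c_1(L_b)c_1(\omega_\pi)\cap\pi^*\xi)$ in two ways gives $\sum_jb_jK_j\cap\xi=-(2g-2)\zeta_i\cap\xi$. The second relation follows, because $\sum_j\zeta_j=\sum_jb_jK_j-\sum_{\{j,l\}}(b_j+b_l)\Delta_{jl}$.
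\end{proof}

Over $\mathbb Q$, the polynomial dependence of the Chern character of $R^\bullet\pi_*L_b$ on $b$ is a special case of \cite[Theorem~1]{PRZ}. We need to control the denominators. Let $\mathbb E=\pi_*\omega_\pi$ and $\lambda_i=c_i(\mathbb E)$.

\begin{lemma}\label{lem:poly}
After inverting $(g+1)!$, the class $\DR_P(b)-(-1)^g\lambda_g$ is a polynomial of degree at most $2g$ in $b$, whose coefficients are polynomials in the classes $K_i$, $\Delta_{ij}$ and $\kappa_i$.
\end{lemma}

\begin{proof}
Order $P$ and add the sections one at a time. In $K$-theory, the difference $\mathcal T=R^\bullet\pi_*L_b-R^\bullet\pi_*\O$ is a signed sum of line bundles, and the $m$-th power sum of its Chern roots is
\[
\sum_{i\in P}\sum_{t=1}^{b_i}\Big(\sum_{j<i}b_j\Delta_{ij}-tK_i\Big)^m .
\]
Here $\sum_{t=1}^{b_i}$ means $-\sum_{t=b_i+1}^0$ if $b_i<0$. This is a polynomial of degree at most $m+1$ in $b$, with denominators dividing $(m+1)!$. By Newton's identities, for $j\leq g$ the class $c_j(-\mathcal T)$ is a polynomial of degree at most $2j$ in $b$ over $\Z[1/(g+1)!]$. We have $\DR_P(b)=\sum_j(-1)^j\lambda_j\,c_{g-j}(-\mathcal T)$.

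It remains to express $\lambda_1,\dots,\lambda_{g-1}$ in terms of $\kappa$ classes. By a theorem of Pappas \cite{Pa}, for a smooth projective morphism of relative dimension $1$ between smooth quasi-projective complex varieties, the codimension $m$ part of the Grothendieck--Riemann--Roch formula holds after inverting the primes up to $m+2$. We apply this with $m\leq g-1$ to the universal curve over the approximations of $\M_g$ from \cite{EG}, and we use Newton's identities again.
\end{proof}

\subsection{Functions over $\F$}\label{sec:functions}

Let $p$ be an odd prime, and let $V_P\subset\F^P$ be the subspace of vectors with sum zero. For any $w\in P$, the $b_i$ with $i\neq w$ are coordinates on $V_P$.

In given coordinates, a function $V_P\to\F$ is represented by a unique \emph{reduced} polynomial, one with all exponents at most $p-1$. The \emph{degree} of the function is the degree of this polynomial. It is the least degree of any representing polynomial, so it does not depend on the coordinates. The graded ring associated with the degree filtration is the polynomial ring modulo the $p$-th powers of the coordinates.

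We say that $F$ has \emph{weight} $e$ if $F(tb)=t^eF(b)$ for all $t\in\F^\times$. Equivalently, all its monomials have degree congruent to $e$ modulo $p-1$.

Put $\delta(t)=1-t^{p-1}$. A nonzero function that vanishes where $b_i\neq0$ has the form $\delta(b_i)X$, with $X$ a function of the other coordinates, and its degree is $p-1+\deg X$. Hence, for $|P|\geq3$ and $i\neq j$,
\begin{equation}\label{codim2}
\text{a function of degree $<2(p-1)$ supported on $\{b_i=b_j=0\}$ is zero.}
\end{equation}
For $|P|=2$ the same holds for functions whose weight is not divisible by $p-1$, since these vanish at the origin.

\subsection{Sums over partitions}

Suppose that a function or polynomial $F_P$ on $V_P$ is given for every set $P$ with $N$ elements. The sets may carry marked elements, and a quotient inherits the markings. If $|Q|=N+m$, we put
\[
F^{[m]}_Q=\sum_{\B}b^{\B}F_{Q/\B},
\]
where $\B$ runs over the partitions of $Q$ into $N$ blocks. Since $\sum_{\{j,l\}\subset B}(b_j+b_l)=(|B|-1)b_B$, for $m\geq1$ we have
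\begin{equation}\label{join}
\sum_{\{j,l\}\subset Q}(b_j+b_l)F^{[m-1]}_{Q/jl}=m\,F^{[m]}_Q .
\end{equation}
The same identity holds if one point $o$ is required to remain a singleton throughout and $j,l\neq o$.

\begin{lemma}\label{lem:sum}
Let $o\in Q$ and $a=-b_o$. Suppose that quantities $G_Q$ satisfy
\begin{equation}\label{Grec}
r(|Q|)\Big(aG_Q+\sum_{j\neq o}b_jG_{Q/oj}\Big)=\sum_{\{j,l\}\subset Q}(b_j+b_l)G_{Q/jl},
\end{equation}
and likewise for all quotients of $Q$. For $U\subset Q\setminus o$, let $G_U$ be the quantity attached to the quotient that identifies all of $U$ with $o$, and put $S_Q=\sum_UG_U$. Then
\[
r(|Q|)\,a\,S_Q=\sum_{\{j,l\}\subset Q\setminus o}(b_j+b_l)S_{Q/jl}.
\]
\end{lemma}

\begin{proof}
Put $r=r(|Q|)$, $r_U=r-|U|$ and $a_U=a-b_U$. In \eqref{Grec} for the quotient defined by $U$, move the pairs containing $o$ to the left. The left side becomes
\[
r_Ua_UG_U+\sum_{j\notin U\cup o}\big(a_U+(r_U-1)b_j\big)G_{U\cup j}.
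\]
After summing over $U$, the coefficient of $G_U$ on the left is $ra_U+(r_U+1)b_U$. To turn the right side into the sum in the statement, we add to both sides the terms with $j,l\in U$, which total $\sum_U(|U|-1)b_UG_U$. The coefficient of $G_U$ on the left is then $ra$.
\end{proof}

The next lemma provides the final contradiction in Section~\ref{sec:two}.

\begin{lemma}\label{lem:nonzero}
Let $T$ be a set with at least three elements, at most one of which is marked. Let $Z\neq0$ be a homogeneous polynomial on $V_T$ of degree less than $p$, symmetric in the unmarked elements. Suppose that $b_y^\nu$ divides $Z$ for all $y\in T$, where $\nu\geq2$. Then the polynomial $Z^{[m]}$ is nonzero for some $m$ with $2\nu-4\leq m<p$.
\end{lemma}

\begin{proof}
Assume the contrary. Choose distinct unmarked elements $y,y'$, and use the coordinates that omit some third element. Let $\rho<p$ be the least total degree in $b_y,b_{y'}$ of a monomial of $Z$. In the corresponding part of $Z$, take the coefficient of a suitable monomial in the other coordinates. This gives a nonzero symmetric binary form
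\[
L(v,v')=\sum_\ell L_\ell\,v^\ell v'^{\rho-\ell}=(vv')^\nu L^\circ(v,v'),\qquad \deg L^\circ=q=\rho-2\nu .
\]

\emph{Step 1: reduction to $L$.} Replace $\{y,y'\}$ by a set $Y$ of $m+2$ unmarked elements. Consider the monomials of $Z^{[m]}$ that have total degree $\rho+m$ in the variables $b_z$, $z\in Y$, and degree at least $2$ in each of them. Every partition in the sum has two blocks $B,B'\subset Y$. All monomials of its term have degree at least $\rho+|B|+|B'|-2$ in the variables of $B\cup B'$. The term can therefore contribute only if $B\cup B'=Y$. It follows that for $2\nu-4\leq m<p$ the polynomial
\begin{equation}\label{Tm}
\sum_{B\sqcup B'=Y}L(b_B,b_{B'})\,b_B^{|B|-1}b_{B'}^{|B'|-1}\qquad(B,B'\neq\emptyset)
\end{equation}
has no monomial divisible by $\prod_{z\in Y}b_z^2$.

Let $t(w)=\sum_{\ell\geq2}t_\ell w^\ell$ have indeterminate coefficients, and let $w(u)$ be the inverse of the series $u=w-t(w)$. By Lagrange inversion, for $\ell\geq2$ the $\ell$-th derivative of $w(u)$ at $0$ is
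\[
W_\ell=\sum_{j=1}^{\ell-1}\frac{(\ell+j-1)!}{j!}\,[w^{\ell+j-1}]\,t(w)^j\in\Z[t_2,t_3,\dots].
\]
Put $\Lambda=\sum_\ell L_\ell W_\ell W_{\rho-\ell}$, which has degree at most $\rho-2$ in the $t_\ell$. In each monomial of \eqref{Tm}, and for each $z\in Y$, replace $b_z^\ell$ by $\ell!\,t_\ell$, with $t_0=t_1=0$. This sends $b_B^n$ to $n!\,[w^n]\,t(w)^{|B|}$, so it sends \eqref{Tm} to $(m+2)!$ times the part of $\Lambda$ of degree $m+2$. We conclude that $\deg\Lambda\leq2\nu-3$.

\emph{Step 2: expansion at a branch point.} Let $c_1=1$ and let $c_2,c_3,\dots$ be indeterminates over $\F$. Put $w=\sum_{j\geq1}c_j\tau^j$, and write $\tau^2=U(w)$. Let $\partial=(2\tau)^{-1}d/d\tau$. For $2\leq\ell<p$, the formula for the derivatives of an inverse function reads
\[
\partial^\ell w=U'(w)^{-\ell}\,W_\ell\qquad\text{at}\quad t_i=-\frac{U^{(i)}(w)}{i!\,U'(w)} .
\]
Since $U'(w)$ has a simple zero at $\tau=0$, the series $\sum_\ell L_\ell\,\partial^\ell w\,\partial^{\rho-\ell}w$ has a pole of order at most $\rho+2\nu-3$. On the other hand this series equals
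\[
\sum_{j,j'}c_jc_{j'}\,\widetilde L(j/2,j'/2)\,\tau^{j+j'-2\rho},\qquad\widetilde L(s,s')=\sum_\ell L_\ell\,(s)_\ell(s')_{\rho-\ell},
\]
where $(s)_\ell$ is the falling factorial. As $\widetilde L$ is symmetric and $p$ is odd, $\widetilde L(j/2,j'/2)=0$ whenever $j+j'\leq q+2$.

Take $j=2i+1$ and $j'=2i'+1$ with $i+i'\leq q/2$. The factors $(j/2)_\nu$ and $(j'/2)_\nu$ are nonzero, because $2\nu+q<p$. With $\alpha=\frac12-\nu$, we find that $L^\circ(\partial_v,\partial_{v'})$ kills $(1+v)^{\alpha+i}(1+v')^{\alpha+i'}$ at the origin. Let $\Phi_n$ be the part of degree $n$ of $((1+v)(1+v'))^\alpha$. Then $L^\circ(\partial_v,\partial_{v'})$ kills the forms of degree $q$ in the ideal $(\Phi_n,\Phi_{n+1})$, for $n=\lceil q/2\rceil$.

\emph{Step 3: the ideal.} Put $e_1=v+v'$, $e_2=vv'$ and $\mathfrak a_n=(\Phi_n,\Phi_{n+1})\subset\F[e_1,e_2]$. We claim that, for $0\leq n\leq\lceil q/2\rceil$, the ideal $\mathfrak a_n$ contains every symmetric form of degree at least $2n-1$. This is clear for $n=0$. For $n\geq1$ we use the Gegenbauer recurrence
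\[
(n+1)\Phi_{n+1}=(\alpha-n)e_1\Phi_n+(2-2\nu-n)e_2\Phi_{n-1}.
\]
Since $2\nu+q<p$, both $2-2\nu-n$ and $\binom\alpha n$ are nonzero in $\F$. The first fact gives $e_2\mathfrak a_{n-1}\subset\mathfrak a_n$. The second gives $e_1^n\in(\Phi_n,e_2)$. The claim follows by induction.

Thus $L^\circ(\partial_v,\partial_{v'})$ kills all symmetric forms of degree $q$. Being symmetric, it kills all forms of degree $q$. Since $q<p$ we get $L^\circ=0$, a contradiction.
\end{proof}

\section{Proof of the vanishing theorem}\label{sec:proof}

Until Section~\ref{sec:end} we fix a prime $p>g+1$ with $p\neq2g+1$. Thus $2g<2(p-1)$, and $p-1$ does not divide $2g$. We also fix $k\geq g-1$ and put $d(n)=k-g+n-1$.

\subsection{Systems}

From now on every set $P$ has a marked element $x$. By \emph{layer $n$} we mean the collection of such sets with $n$ elements.

\begin{definition}
A \emph{system} $I$ assigns a function $I_P(\beta)\colon V_P\to\F$ to each $P$ and each homogeneous polynomial $\beta$ of degree $d(|P|)$ in the symbols $K_i,\Delta_{ij}$. The coefficients of $\beta$ may be functions on $V_P$, and $I_P$ is linear over these. We require the following.
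\begin{itemize}
\item[(S1)] $I$ is compatible with bijections of marked sets, and $I_P(\Delta_{ij}\beta)=I_{P/ij}(\beta|_{\Delta_{ij}})$.
\item[(S2)] $I_P$ kills all multiples of the expressions in Lemma~\ref{lem:rel}.
\item[(S3)] If $z\notin P$ and $\beta$ does not involve $z$, then $I_{P\sqcup z}(K_z\beta)=(2g-2)I_P(\beta)$ on $\{b_z=0\}$.
\item[(S4)] If $\beta$ has constant coefficients, then $I_P(\beta)$ has weight $2g$.
\end{itemize}
The system is \emph{bounded} if the functions in (S4) have degree at most $2g$.
\end{definition}

By (S2) we may write $\zeta$ for any $\zeta_i$ in the argument of a system. We will constantly use the identities
\begin{align}
b_i\,I_P(K_i\beta)&=I_P(\zeta\beta)+\sum_{j\neq i}b_j\,I_{P/ij}(\beta),\label{Krule}\\
r(|P|)\,I_P(\zeta\beta)&=-\sum_{\{j,l\}\subset P}(b_j+b_l)\,I_{P/jl}(\beta).\label{zetarule}
\end{align}

\begin{lemma}\label{lem:system}
To each homomorphism $\varphi\colon R^k(\C_g)_{(p)}\to\F$ one can attach a bounded system $I^\varphi$, depending linearly on $\varphi$, such that $I^\varphi=0$ only if $\varphi=0$.
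\end{lemma}

\begin{proof}
Since $p-1\nmid2g$, we can choose integers $n_t\equiv-t^{-2g}\pmod p$, for $1\leq t\leq p-1$, with $\sum_tn_t=0$. Put $D_P(b)=\sum_tn_t\DR_P(tb)$. The term $\lambda_g$ cancels in this sum. By Lemma~\ref{lem:poly}, for a monomial $\beta$ of degree $d(|P|)$, the class $\pr_*(D_P(b)\beta)$ is a polynomial of degree at most $2g$ in $b$ with coefficients in $R^k(\C_g)_{(p)}$. Hence
\[
I^\varphi_P(\beta)(b)=\varphi\big(\pr_*(D_P(b)\beta)\big)
\]
depends only on $b$ modulo $p$ and has degree at most $2g$. Properties (S1) and (S3) follow from the projection formula, (S2) from Lemma~\ref{lem:rel}, and (S4) from the choice of the $n_t$.

Given a monomial $\psi^e\kappa_{e_1}\cdots\kappa_{e_s}$ of degree $k$, take $P=\{x,1,\dots,g,z_1,\dots,z_s\}$ and
\[
b=(-g,1,\dots,1,0,\dots,0),\qquad\beta=K_x^e\prod_jK_{z_j}^{e_j+1}.
\]
By \eqref{fibredegree}, $I_P^\varphi(\beta)(b)=g!\,\varphi(\psi^e\kappa_{e_1}\cdots\kappa_{e_s})$, and $g!\neq0$ in $\F$.
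\end{proof}

Sections~\ref{sec:first}--\ref{sec:two} prove the following purely algebraic statement.

\begin{prop}\label{prop:main}
Let $I$ be a bounded system. Suppose either that $k\geq g$, or that $k=g-1$, $p\geq g+3$ and $I$ vanishes on layer $2$. Then $I=0$.
\end{prop}

\subsection{The first nontrivial layer}\label{sec:first}

When $p<2g+1$ we put $h=2g-p+1$, so that $2\leq h\leq p-3$. In this range a function of degree at most $2g$ can be supported on a hyperplane. The next lemma excludes such functions by looking one layer higher.

\begin{lemma}\label{lem:hyper}
Assume $p<2g+1$. Let $J$ be a system, let $n\geq2$, and assume $e=d(n)\geq1$. Suppose that:
\begin{enumerate}
\item[(a)] on layer $n$, each $J_P(K_o^e)$ has degree at most $2g$ and vanishes where $b_o\neq0$;
\item[(b)] on layer $n+1$, each $J_Q(K_zK_o^e)$ with $z\neq o$ has degree at most $2g$;
\item[(c)] either $p\nmid r(n+1)$, or on layer $n+1$ each $J_Q(\zeta K_o^e)$ vanishes where $b_o\neq0$.
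\end{enumerate}
Then all the functions $J_P(K_o^e)$ on layer $n$ vanish.
\end{lemma}

\begin{proof}
By (a) and (S4), $J_P(K_o^e)=\delta(b_o)X$ for a homogeneous polynomial $X$ of degree $h$ in the $b_j$, $j\in P\setminus o$. Let $Q=P\sqcup z$.

We first show that $J_Q(\zeta K_o^e)=0$. By (a), $J_{Q/oj}(K_o^e)$ is supported on $\{b_o+b_j=0\}$, and $J_{Q/jl}(K_o^e)$ is supported on $\{b_o=0\}$ if $j,l\neq o$. Where $b_o=0$, the claim follows from \eqref{Krule} with $i=o$. Where $b_o\neq0$, it follows from \eqref{zetarule} and (c).

Let $\varepsilon_j$ be the $j$-th unit vector. Now \eqref{Krule} with $i=z$ gives
\[
b_z\,J_Q(K_zK_o^e)=\delta(b_o)\sum_{j\in P\setminus o}b_jX(b+b_z\varepsilon_j)+b_o\,\delta(b_o+b_z)X .
\]
The right side equals $b_z\big(\delta(b_o)Y-\delta(b_o+b_z)X\big)$, where
\[
Y=-X+\sum_{j\in P\setminus o}b_j\,\frac{X(b+b_z\varepsilon_j)-X(b)}{b_z}
\]
is a polynomial of degree $h$. Hence the function
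\[
J_Q(K_zK_o^e)-\delta(b_o)Y+\delta(b_o+b_z)X
\]
is supported on $\{b_z=0\}$, and by (b) it has degree at most $2g$. On $\{b_z=0\}$, Euler's identity gives $Y=(h-1)X$. By (S3), the function equals $(2g-h)\delta(b_o)X=-\delta(b_o)X$ there. It is therefore supported on $\{b_o=b_z=0\}$, and \eqref{codim2} gives $\delta(b_o)X=0$.
\end{proof}

Let $I\neq0$ be a counterexample to Proposition~\ref{prop:main}. It vanishes on layer $1$ by (S4). Suppose that $I$ vanishes below layer $n$, that $d(n)\geq1$, and that all $I(\zeta\beta)$ vanish on layer $n$. On that layer $I$ kills every monomial containing a diagonal. By \eqref{Krule}, the value of $I$ on a monomial $K^\mu=\prod K_i^{\mu_i}$ is supported where $b_i=0$ for all $i$ with $\mu_i>0$.

If $p>2g+1$, this forces $I$ to vanish on layer $n$. If $p<2g+1$, then by \eqref{codim2} only the powers of a single $K_o$ can have nonzero values, and Lemma~\ref{lem:hyper} kills these as soon as its condition (c) holds.

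Consequently there is a least $N$ such that some $I(\zeta\beta)$ is nonzero on layer $N$, and the following hold.
\begin{itemize}
\item $I$ vanishes on all layers up to $N-2$. If $p>2g+1$, it also vanishes on layer $N-1$.
\item On layer $N-1$, $I$ kills all multiples of $\zeta$, and all monomials other than powers of a single $K_o$. The value on a power of $K_o$ is supported on $\{b_o=0\}$.
\item $p$ divides $r(N)$. Otherwise $I$ would vanish on layer $N-1$, and \eqref{zetarule} would contradict the choice of $N$.
\end{itemize}
Put $d=d(N)$. If $p>2g+1$ then $N\geq p-2g+2$, and if $p<2g+1$ then $N\geq2p-2g+2$. Under the hypotheses of Proposition~\ref{prop:main} we obtain
\begin{equation}\label{sizes}
N\geq5,\ d\geq3\quad\text{if }p>2g+1;\qquad N\geq6,\ d\geq5\quad\text{if }p<2g+1.
\end{equation}

For $|P|=N$ and $|\mu|\leq d-1$, put
\[
H=H_P=I_P(\zeta^d),\qquad H_\mu=I_P(\zeta^{d-|\mu|}K^\mu).
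\]
Then $H_\mu$ has weight $2g+d-|\mu|$, and its degree is at most this number. By \eqref{Krule}, $b_iH_{\mu+\varepsilon_i}=H_\mu$ for $|\mu|\leq d-2$. In particular $H$ vanishes wherever some $b_i$ does. We write $b^{-\mu}H$ for the quotient, extended by zero over these hyperplanes. Then
\begin{equation}\label{Hmu}
H_\mu=b^{-\mu}H
\end{equation}
for $|\mu|\leq d-2$.

For $|\mu|=d-1$, the identity \eqref{Hmu} holds off the hyperplanes, while on $\{b_i=0\}$ we have $H_\mu=-\sum_jb_jI_{P/ij}(K^\mu)$. So \eqref{Hmu} holds for all such $\mu$ if $I$ vanishes on layer $N-1$. It also holds whenever $\mu$ has exactly two nonzero entries. Indeed, the only term that could then survive merges these two points, and it is a multiple of $b_j\delta(b_j)=0$.

Finally, $H\neq0$. Otherwise $I_P(\zeta K_o^{d-1})$ would vanish where $b_o\neq0$, so $I$ would vanish on layer $N-1$. Then \eqref{Hmu} would show that all $I(\zeta\beta)$ vanish on layer $N$.

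\subsection{Division by one coordinate}\label{sec:one}

\begin{lemma}\label{lem:top}
We have $\deg H<2g+d$. If $p<2g+1$, we also have $\deg(b_i^{-1}H)<2g+d-1$ for all $i\in P$.
\end{lemma}

\begin{proof}
If $p>2g+1$, let $\gamma=1$. If $p<2g+1$, we treat in this order the cases $\gamma=\zeta$, $\gamma=\zeta K_x$, and $\gamma=\zeta K_i$ with $i\neq x$. In the last case $i$ is regarded as a second marked element. In all cases $I$ kills the multiples of $\gamma$ below layer $N$.

Let $e=d-\deg\gamma$, so that $e\geq3$ by \eqref{sizes}. Let $\epsilon\in\{0,1\}$ be the number of factors $\zeta$ in $\gamma$. The function $F_P=I_P(\gamma\zeta^e)$ is $H$, $b_x^{-1}H$ or $b_i^{-1}H$. We must show that its part $\overline F_P$ of degree $2g+\epsilon+e$ vanishes.

For $o\in Q$, put $G_Q=I_Q(\gamma K_o^{e+|Q|-N})$ if $|Q|\geq N$, and $G_Q=0$ otherwise. These functions have degree at most $2g+\epsilon$, and they satisfy \eqref{Grec} by (S2). On layer $N$ we have $S_Q=G_Q$ and $b_o^eG_Q=F_Q$. Since $r(N+m)\equiv m$, Lemma~\ref{lem:sum} and \eqref{join} give by induction
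\begin{equation}\label{divisible}
(-1)^mb_o^{e+m}S_Q=\sum_{\B}b^{\B}F_{Q/\B}\qquad(|Q|=N+m,\ 0\leq m<p).
\end{equation}
Here $\B$ runs over the partitions into $N$ blocks of which $\{o\}$ is one. Passing to the associated graded ring, we find that $\sum_\B b^\B\overline F_{Q/\B}$ is divisible by $b_o^{e+m}$. In the last case, the partitions that put $i$ and $x$ in the same block contribute zero, by the case $\gamma=\zeta K_x$.

Suppose $\overline F_P\neq0$, and use the coordinates that omit $x$. Choose distinct unmarked $o,y\in P$. Let $\nu_0$ be the least exponent of $b_o$ in $\overline F_P$, let $X$ be the coefficient of $b_o^{\nu_0}$, and let $\nu$ be the least exponent of $b_y$ in $X$. By symmetry $\nu\geq\nu_0$, and by \eqref{divisible} with $m=0$ we have $\nu_0\geq e$.

We claim that $2\nu<p$. We have $\deg X\leq2g+\epsilon$, and every unmarked variable other than $b_o$ has exponent at least $\nu$ in every monomial of $X$. If $p>2g+1$, this gives $3\nu\leq2g$. If $\gamma=\zeta$ or $\zeta K_x$, it gives $4\nu\leq2g+1<2p$. If $\gamma=\zeta K_i$, every monomial of $\overline F_P$ contains $b_i^{p-1}$, because $\deg H<2g+d$. Hence $3\nu\leq h+1<p$ in that case.

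Now replace $y$ by a set $Y$ of $\nu-1$ unmarked elements, so that $m=\nu-2$. We compute the coefficient of $b_o^{\nu_0}\prod_{z\in Y}b_z^2$ in $\sum_\B b^\B\overline F_{Q/\B}$. It must vanish, since $e+m>\nu_0$.

Every $\B$ has a block $B\subset Y$, and the coefficient of $b_o^{\nu_0}$ in its term is divisible by $b_B^{\nu+|B|-1}$. To contribute, it needs $\nu+|B|-1\leq2|B|$, that is, $B=Y$. There is exactly one such partition. It contributes $(2\nu-2)!/2^{\nu-1}$ times the coefficient of $b_y^\nu$ in $X$. This is nonzero, a contradiction.
\end{proof}

Fix $w\in P$ and expand $H$ in the coordinates that omit $w$. Its monomials $b^s$ satisfy $1\leq s_i\leq p-1$ for all $i\neq w$. If $\mu_w=0$, multiplication by $b^{-\mu}$ permutes such monomials, by subtracting $\mu$ from $s$ modulo $p-1$. By Lemma~\ref{lem:top} and the weight of $H$,
\begin{equation}\label{levels}
|s|=2g+d-j(p-1)\qquad\text{for some }j\geq1.
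\end{equation}

If $p>2g+1$, this gives $|s|\leq d-2$. Choose $\mu$ with $|\mu|=d-1$, $\mu_w=0$ and $\mu_i=s_i$ for some $i$. Then $H_\mu=b^{-\mu}H$ has degree at least $p-1>2g+1$, which is impossible. This proves Proposition~\ref{prop:main} for $p>2g+1$.

\subsection{Division by two coordinates}\label{sec:two}

From now on $p<2g+1$.

\begin{lemma}\label{lem:exponents}
For every $w$, every monomial $b^s$ of $H$ satisfies $|s|=h+d$. Moreover $s_i\geq2$ and $s_i+s_j\geq d$ for all distinct $i,j\neq w$.
\end{lemma}

\begin{proof}
Suppose $s_i+s_j\leq d-1$. Choose $\mu$ with $\mu_i=s_i$ and $\mu_j=s_j$. If $s_i+s_j<d-2$, add a third entry, not at $w$, so that $|\mu|=d-2$. Then \eqref{Hmu} applies, and $H_\mu$ has a monomial of degree greater than $2(p-1)$. This contradicts $\deg H_\mu\leq2g+2\leq2(p-1)$. So $s_i+s_j\geq d$, and \eqref{levels} forces $|s|=h+d$.

If $s_i=1$, then $b_i^{-1}H$ has a monomial of degree $2g+d-1$, contrary to Lemma~\ref{lem:top}.
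\end{proof}

Let $\sigma$ be the minimum of $s_i+s_j$ over all $w$, all monomials and all pairs $i\neq j$. Put $m_0=\sigma-d\geq0$. Suppose that the minimum is attained at the points $o,o'$, with exponents $\nu_0\leq\nu$. In any monomial with these two exponents, all the others are at least $\nu$. There are $N-3\geq3$ of them, so $3\nu\leq h$. Together with \eqref{sizes}, this gives
\begin{equation}\label{m0}
\sigma\leq2\nu<p-1,\qquad m_0\leq2\nu-5 .
\end{equation}

Let $i\neq j$ and let $t,t'\geq0$ with $t+t'\leq\sigma$. Use coordinates that include $b_i$ and $b_j$. On dividing a monomial by $b_i^tb_j^{t'}$, we must add $p-1$ to the exponent of $b_i$ exactly when $t\geq s_i$, and similarly for $j$. Hence
\begin{equation}\label{twopole}
\deg\big(b_i^{-t}b_j^{-t'}H\big)\leq2g+d-t-t',\qquad\text{unless $t+t'=\sigma$ and $t,t'\geq2$.}
\end{equation}
In the same way,
\begin{equation}\label{defZ}
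b_o^{-\nu_0}b_{o'}^{-\nu}H=\delta(b_o)\delta(b_{o'})Z+(\text{a function of degree at most }2g-m_0),
\end{equation}
where $Z\neq0$ is the coefficient of $b_o^{\nu_0}b_{o'}^\nu$ in $H$. It is a homogeneous polynomial of degree $h-m_0$ on $V_T$, with $T=P\setminus\{o,o'\}$.

By \eqref{codim2}, the identity \eqref{defZ} determines $Z$. So $Z$ does not depend on the choice of $w\in T$, it is symmetric in $T\setminus x$, and it is divisible by $b_y^\nu$ for every $y\in T$. Thus $Z$ satisfies the hypotheses of Lemma~\ref{lem:nonzero}. We will contradict that lemma by showing that $Z^{[m_0+1]}=0$.

To do so, we compare $I$ with a second system $M$. It is modelled on the localisation formula for an action of $\Z/p$ with $N$ fixed points. Put
\[
M_Q(\beta)=(-1)^{|Q|-N}\sum_{\B}b^{\B}\,H_{Q/\B}\,\beta(\B).
\]
The sum runs over the partitions of $Q$ into $N$ blocks, and a term is zero if some $b_B$ vanishes. The value $\beta(\B)$ is obtained by substituting $K_i=1/b_B$ for $i\in B$, $\Delta_{ij}=-1/b_B$ for $i,j\in B$, and $\Delta_{ij}=0$ if $i$ and $j$ lie in different blocks.

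\begin{lemma}\label{lem:model}
$M$ is a system. On layer $N+m$, with $0\leq m\leq m_0$, the function $M_Q(K_i^tK_j^{t'})$ has degree at most $2g$ unless $m=m_0$ and $t,t'\geq2$. If $Q\supset P$ has $N+m_0$ elements, then
\[
M_Q(K_o^{\nu_0}K_{o'}^\nu)-(-1)^{m_0}\delta(b_o)\delta(b_{o'})Z^{[m_0]}_{Q\setminus\{o,o'\}}
\]
has degree at most $2g$.
\end{lemma}

\begin{proof}
Properties (S1) and (S4) are immediate. The substitution sends every $\zeta_i$ to $1$, and it sends $\sum(b_j+b_l)\Delta_{jl}$ to $-(|Q|-N)\equiv-r(|Q|)$. This gives (S2). If $b_z=0$, the point $z$ cannot form a block by itself. Adding it to any one of the $N$ blocks and inserting $K_z$ multiplies a term by $-1$. Since $-N\equiv2g-2$, we get (S3).

After cancellation, a term of $M_Q(K_i^tK_j^{t'})$ is, up to sign, $b_B^{-u}b_{B'}^{-u'}H_{Q/\B}$ times a monomial of degree $u+u'-d$. Here $B\neq B'$, $u,u'\geq0$ and $u+u'\leq t+t'=d+m\leq\sigma$. By \eqref{twopole}, the term has degree at most $2g$ unless $u+u'=\sigma$ and $u,u'\geq2$. In that case $m=m_0$, the blocks $B,B'$ are the singletons $\{i\},\{j\}$, and $\{u,u'\}=\{t,t'\}$. For $K_o^{\nu_0}K_{o'}^\nu$, these remaining terms are described by \eqref{defZ}.
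\end{proof}

Let $J=I-M$. Call a monomial $K^\mu$ \emph{short} if it involves at most two points. Short monomials restrict to short monomials on diagonals. We prove the following by induction on $n$.
\begin{itemize}
\item[($\mathrm A_n$)] For $n\leq N+m_0$, the value of $J$ on a short monomial $K^\mu$ on layer $n$ is supported where $b_i=0$ for all $i$ with $\mu_i>0$.
\item[($\mathrm B_n$)] For $n<N+m_0$, the system $J$ kills all short monomials on layer $n$.
\end{itemize}
Below layer $N$ we have $J=I$, so both statements hold for $n\leq N-2$, and ($\mathrm A_{N-1}$) holds too.

Assume ($\mathrm A_n$), with $N-1\leq n<N+m_0$. By Lemma~\ref{lem:model}, the values of $J$ on short monomials on layer $n$ have degree at most $2g$. Those involving two points vanish by \eqref{codim2}. For the others we apply Lemma~\ref{lem:hyper}. We have just checked (a), and (b) follows from Lemma~\ref{lem:model} because one exponent equals $1$. Condition (c) is clear if $n+1>N$, as $m_0<p$. If $n+1=N$, it holds because both $I_P(\zeta K_i^{d-1})$ and $M_P(\zeta K_i^{d-1})$ equal $b_i^{1-d}H$ where $b_i\neq0$. This proves ($\mathrm B_n$).

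Assume ($\mathrm B_{n-1}$), with $N\leq n\leq N+m_0$. Then $J(\zeta K^\mu)=0$ on layer $n$ for every short $K^\mu$. For $n>N$ this follows from \eqref{zetarule}. For $n=N$ it is \eqref{Hmu}, since $I$ now vanishes on layer $N-1$. Then \eqref{Krule} gives ($\mathrm A_n$), and the induction is complete.

Combining ($\mathrm A_{N+m_0}$), Lemma~\ref{lem:model} and \eqref{codim2}, we obtain on layer $N+m_0$
\[
J_Q(K_o^{\nu_0}K_{o'}^\nu)=-(-1)^{m_0}\delta(b_o)\delta(b_{o'})Z^{[m_0]}_{Q\setminus\{o,o'\}} .
\]
Now take $Q\supset P$ with $N+m_0+1$ elements, let $\beta=K_o^{\nu_0}K_{o'}^\nu$, and restrict to $\{b_o=b_{o'}=0\}$. By ($\mathrm A_{N+m_0}$), the products $b_jJ_{Q/oj}(\beta)$ and $b_jJ_{Q/o'j}(\beta)$ vanish there for all $j$. So $J_Q(\zeta\beta)=0$ there, by \eqref{Krule} with $i=o$. The identities \eqref{zetarule} and \eqref{join} then give $(m_0+1)Z^{[m_0+1]}=0$ as a function.

This polynomial has degree $h+1<p$, so it is the zero polynomial. By \eqref{join}, $Z^{[m]}=0$ for all $m_0<m<p$. In view of \eqref{m0}, this contradicts Lemma~\ref{lem:nonzero}. Proposition~\ref{prop:main} is proved.

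\subsection{End of the proof}\label{sec:end}

Let $p\geq g$ be an odd prime. An automorphism of order $p$ with $n$ fixed points and quotient of genus $g'$ satisfies $2g-2=p(2g'-2)+n(p-1)$ and $n\neq1$. This forces $p\in\{g,g+1,2g+1\}$. These three values are realised by cyclic covers with $(g',n)=(1,2)$, $(0,4)$ and $(0,3)$. So the two forms of condition (4) agree.

Assume (4). By Lemma~\ref{lem:system} and Proposition~\ref{prop:main}, for $k\geq g$ the finitely generated $\Z_{(p)}$-module $R^k(\C_g)_{(p)}$ has no nonzero homomorphism to $\F$. It is therefore zero. This proves (1) and hence (3). Statement (2) follows from $\pi_*(\psi\cdot\pi^*\xi)=(2g-2)\xi$, because $p\nmid2g-2$.

If (4) fails, we restrict to one of the three covers above, as in \cite{KU}. Let $u$ generate $H^2(B\Z/p;\F)$. At the $j$-th fixed point, $\psi$ restricts to $a_ju$ with $a_j\neq0$. So (3) and (1) fail. By the localisation formula, $\kappa_k$ restricts to $-\sum_ja_j^ku^k$. For every positive multiple $k$ of $p-1$ this equals $-nu^k\neq0$, so (2) fails as well. Theorem~\ref{MainThm} is proved.

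\section{The socle and the Euler class}\label{sec:appl}

\subsection{The socle}

\begin{proof}[Proof of Theorem~\ref{SocleThm}]
Take $k=g-1$. By (S4), the restriction of $I^\varphi$ to layer $2$ is determined by the single value $I^\varphi_P(1)(1,-1)$. If this value is zero, then $\varphi=0$ by Proposition~\ref{prop:main} and Lemma~\ref{lem:system}. By Nakayama's lemma, $R^{g-1}(\C_g)_{(p)}$ is cyclic. It maps onto $R^{g-2}(\M_g)_{(p)}$ under $\pi_*$, and $\kappa_{g-2}$ is not torsion by Faber's theorem \cite{Fa}. So both modules are free of rank one, and $\pi_*$ is an isomorphism.

To identify the generator we may now compute over $\mathbb Q$. For positive $k_1,\dots,k_n$ with sum $g-2$, Faber's intersection number formula (see \cite{BS} for a proof) states that
\[
\sum_{\tau\in S_n}\kappa_\tau=\frac{(2g+n-3)!\,(2g-1)!!}{(2g-1)!\,\prod_j(2k_j+1)!!}\,\kappa_{g-2}.
\]
Here $\kappa_\tau$ is the product, over the cycles $c$ of $\tau$, of the classes $\kappa_{\sum_{j\in c}k_j}$. Since $\sum2k_j<2(p-1)$, the product $\prod_j(2k_j+1)!!$ is divisible by $p$ at most once, and only if $(2g-1)!!$ is. So the coefficient lies in $\Z_{(p)}$ for $n\geq2$. By induction on $n$, the class $\kappa_{g-2}=\pi_*\psi^{g-1}$ is a generator.
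\end{proof}

\subsection{The order of $\mathrm E^g$}

\begin{corollary}\label{cor:Euler}
An odd prime $p\geq g$ divides the order of $\mathrm E^g\in H^{2g}(\Gamma_g^1;\Z)$ if and only if $p\in\{g,g+1,2g+1\}$. In particular, if $g\geq3$ and $2g-1$ is prime, this order is not divisible by $2g-1$.
\end{corollary}

\begin{proof}
This is the equivalence of (3) and (4) in Theorem~\ref{MainThm}.
\end{proof}

The prime $2$ always divides the order, because the hyperelliptic involution has fixed points.

\begin{example}
Since the last assertion of Corollary~\ref{cor:Euler} contradicts \cite[Theorem~A]{JJ2}, we check it without using Section~\ref{sec:proof}. By Lemma~\ref{lem:rel}, the classes
\[
G_Q=\pr_*\big(\DR_Q(b)\,K_x^{|Q|-1}\big)\in\CH^g(\C_g)
\]
satisfy \eqref{Grec} with $o=x$, for all integer vectors $b$. Write $G_n$ and $S_n$ for the classes attached to $b=(-n,1,\dots,1)$, so that $S_n=\sum_i\binom niG_i$. Applying Lemma~\ref{lem:sum} repeatedly gives
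\[
n^n\cdot2g(2g+1)\cdots(2g+n-1)\cdot S_n=0\qquad(n\geq1).
\]
We have $G_{g+1}=0$ for dimension reasons, so $S_0$ is an integer combination of $S_1,\dots,S_{g+1}$. Hence so is $G_g$, which equals $g!\,\psi^g$ by \eqref{fibredegree}. Every prime factor of the order of $\psi^g$ is therefore at most $g+1$ or divides an integer between $2g$ and $3g$. For $g\geq3$, a prime $2g-1$ does neither.
\end{example}

\section{Open problems}

\subsection{Primes below $g$}

Does $R^k(\C_g)_{(p)}$ vanish for all $k\geq g$ whenever $\Gamma^1_g$ has no element of order $p$? Our proof uses $p>g+1$ in three places: to invert $g!$ in \eqref{fibredegree}, to clear the denominators in Lemma~\ref{lem:poly}, and in the degree estimates such as \eqref{codim2}. The first suggests replacing $\C^P$ by symmetric products.

\subsection{Exact orders}

Corollary~\ref{cor:Euler} says nothing about the powers of small primes in the order of $\mathrm E^g$, and we do not know this order in general. We also do not know whether Theorem~\ref{SocleThm} holds for $p=g+2$. There the first critical layer has $d=4$, while our argument needs $d\geq5$.

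\end{document}
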